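# Obstructions to embeddings into complete intersections

Claude

*Autonomous unpublished manuscript*

Laufer [L] proved that a finite dimensional Dolbeault group of an open subset of a Stein manifold is zero. He also showed that this can fail on the regular part of a Stein space. After the local $CR$ version of [Br], Brinkschulte, Hill and Nacinovich [BHN] extended the law to Whitney forms and currents on locally closed sets, and deduced an obstruction to generic embeddings into Stein manifolds. Later versions concern Banach manifolds [P], $L^2$ cohomology [Fu], and the Hausdorff and indiscrete parts of the cohomology [C]. In all of them the ambient space is smooth. The underlying argument uses holomorphic vector fields, and breaks down at an isolated singularity, where they all vanish.

We prove the zero-or-infinity law on **every Stein space of positive pure dimension which is a local complete intersection**, with coefficients in any holomorphic vector bundle. This obstructs generic embeddings of $CR$ manifolds into all such spaces. For a $CR$ manifold of type $(n,k)$ with trivial canonical bundle, we show that a nonzero finite dimensional group $H^{0,q}$ also obstructs **non-generic immersions into $\mathbb C^{n+k+1}$**. Examples show that "local complete intersection" cannot be weakened to "Cohen–Macaulay", or even to "Gorenstein", and that $n+k+1$ cannot be raised to $n+k+2$.

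## §1 A Laufer theorem for complete intersections

Let $X$ be a Stein manifold of dimension $N\ge1$, $F\subset X$ a locally closed set, and $\Phi$ a family of supports in $F$. Let $\mathcal C$ be a bounded complex of sheaves on $F$ of left modules over the holomorphic differential operators of $X$. The examples we need are $\mathcal O_X|_F$, the $\bar\partial$-complex $\mathfrak W_F^{0,*}$ of Whitney forms (smooth forms modulo those flat on $F$), and the $\bar\partial$-complex $\mathcal D_F'^{\,0,*}$ of currents supported in $F$. In the last two cases the operators act on the coefficients in holomorphic coordinates.

For a coherent sheaf $\mathcal S$ on $X$ we consider the hypercohomology
$$H^q_\Phi(\mathcal C;\mathcal S)=\mathbb H^q_\Phi\big(F,\mathcal C\otimes^{L}_{\mathcal O_X}\mathcal S\big).$$
If $\Phi$ is paracompactifying, the sheaves of Whitney forms and currents are $\Phi$-soft. The choice $\mathcal S=\Omega^p_X$ then gives the groups of [BHN, Theorem 1.1].

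These groups are $\mathcal O(X)$-modules. For such a module $\mathbf H$, let $\mathbf H_x$ be its localization at the maximal ideal of $x\in X$. On a finite dimensional Stein space, every character of the algebra of holomorphic functions is a point evaluation [Fo]. Hence a finite dimensional $\mathbf H$ is the direct sum of the $\mathbf H_x$, and $\mathbf H_x\neq0$ exactly when some $u\ne0$ in $\mathbf H$ satisfies $gu=g(x)u$ for all $g$.

We say that $\mathcal S$ is of *complete intersection type* at $x$ if
$$\mathcal S_x\simeq\big(\mathcal O_{X,x}/(f_1,\dots,f_c)\big)^r,$$
where $r\geq 0$ and $f_1,\dots,f_c$ is a regular sequence with $0\le c<N$.

**Theorem 1.1.** *Let $\mathbf H=H^q_\Phi(\mathcal C;\mathcal S)$. If $\mathcal S$ is of complete intersection type at $x$, then $\mathbf H_x$ is zero or infinite dimensional. If $\mathcal S$ is of this type at every point, then $\mathbf H$ is zero or infinite dimensional.*

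*Proof.* The second assertion follows from the first and the remarks above.

Let $C$ be the complex of sections, with supports in $\Phi$, of the Godement resolution of $\mathcal C$. Holomorphic functions and vector fields on $X$ act on $C$ by chain maps, and the Leibniz rule holds. We denote by $K(f;C)=\Lambda^*\mathbb C^c\otimes C$ the Koszul complex. Here $\Lambda^j$ has degree $-j$, and the differential is $d_C+\sum f_k\iota_k$, where the $\iota_k$ are the standard contractions.

Apply Theorem A to $\mathcal S$ and to its annihilator. We may then take the $f_k$ to be global functions annihilating $\mathcal S$, and find a morphism $K(f;\mathcal O_X)^r\to\mathcal S$ which is a quasi-isomorphism at $x$. (If $r=0$, take $c=0$.) The cohomology sheaves of its cone $\mathcal Q$ are coherent and vanish at $x$. So they are all annihilated by some $g\in\mathcal O(X)$ with $g(x)\ne0$. By the truncation triangles of $\mathcal Q$, a power of $g$ annihilates $\mathbb H^*_\Phi(F,\mathcal C\otimes^L\mathcal Q)$. Therefore
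$$\mathbf H_x\simeq H^q\big(K(f;C_x)\big)^r.\tag{1}$$

Vector fields do not in general commute with the Koszul differential. We shall recover their action by deforming the equations $f=0$ into $f=s$. This requires two lemmas, of which the first is the familiar elimination form of the homological perturbation lemma.

**Lemma 1.2.** *Let $(B,\Delta)$ be a complex of modules, with a decomposition $B=H\oplus I\oplus J$ of graded modules. Assume that the component $\Delta_{IJ}:J\to I$ is bijective. Then $J\oplus\Delta J$ is a subcomplex complementary to $H$. The projection along it is a homotopy equivalence from $B$ onto $H$, endowed with the differential*
$$\Delta_{HH}-\Delta_{HJ}\Delta_{IJ}^{-1}\Delta_{IH}.\tag{2}$$

*Proof.* The hypothesis gives $B=H\oplus\Delta J\oplus J$, and shows that $J\oplus\Delta J$ is contractible. For $u\in H$, subtracting $\Delta(\Delta_{IJ}^{-1}\Delta_{IH}u)$ from $\Delta u$ removes its $I$-component. This gives (2). ∎

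**Lemma 1.3.** *Let $R$ be a commutative $\mathbb C$-algebra, with elements $z_1,\dots,z_N$ and $\mathbb C$-derivations $\xi_1,\dots,\xi_N$ such that $\xi_i(z_j)=\delta_{ij}$. Let $C$ be a complex of $R$-modules, with $\mathbb C$-linear chain maps $\nabla_i$ satisfying*
$$\nabla_i(gu)=\xi_i(g)u+g\nabla_iu .$$
*If $f_1,\dots,f_c\in R$ and $0\le c<N$, then each cohomology group of $K=K(f;C)$ is zero or infinite dimensional.*

*Proof.* Suppose that $0<\ell=\dim H^q(K)<\infty$. Put $A=\mathbb C[[s_1,\dots,s_c]]$, and let $B=K[[s]]$ have the differential
$$\Delta=d_C+\sum_k(f_k-s_k)\iota_k .$$
For an $A$-module $L$, set $T(L)=H^q(B\otimes_AL)$. This is a module over $R\otimes_{\mathbb C}A$.

(a) *For every $g\in R$ there is a monic $P_g\in A[\zeta]$ such that $P_g(g)T(L)=0$ for all $L$.*

Write $K=H\oplus I\oplus J$, where $I$ is the space of coboundaries and $H\oplus I$ that of cocycles. The component $J[[s]]\to I[[s]]$ of $\Delta$ is bijective, since its constant term is. By Lemma 1.2, $B$ is homotopy equivalent over $A$ to a complex $G$ with $G^q=A^\ell$. Transport multiplication by $g$ to an $A$-linear chain map of $G$, and let $P_g$ be its characteristic polynomial on $G^q$. Since $T(L)$ is a subquotient of $G^q\otimes_AL$, the Cayley–Hamilton theorem proves (a).

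(b) *We have $T(L)\neq0$ for some $L=L_1\otimes_A\cdots\otimes_AL_c$ in which each $L_k$ is $A$ or $A[s_k^{-1}]/A$.*

We temporarily allow also $L_k=A/s_kA$. If all factors are of this third kind, then $T(L)=H^q(K)\ne0$. We remove these factors one at a time.

Assume that $T(L)\ne0$ and $L_k=A/s_kA$. Define $L'$ and $L''$ by replacing $L_k$ with $A$ and with $A[s_k^{-1}]/A$, respectively. The complex $B'=B\otimes_AL'$ is a direct limit of quotients of $K[[s]]$ by powers of variables other than $s_k$. Hence $s_k$ is injective on $B'$, and there are exact sequences
$$0\to B'\xrightarrow{s_k}B'\to B\otimes_A L\to0,\qquad 0\to B'\to B'[s_k^{-1}]\to B\otimes_A L''\to0 .$$
If $T(L')=0$, the first sequence gives a nonzero class in $H^{q+1}(B')$ annihilated by $s_k$. By the second, this class comes from $T(L'')$. So $T(L')\neq0$ or $T(L'')\neq0$, and (b) follows.

(c) Fix $L$ as in (b), and put
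$$S=(R\otimes_{\mathbb C} A)/\operatorname{Ann}T(L).$$
This ring is nonzero, and by (a) it is integral over $A$. The operators $\partial/\partial s_k$ act on $L$, and hence, by the Leibniz rule, on the graded module $B\otimes_AL$. Define
$$D_i=\xi_i+\sum_k\xi_i(f_k)\frac{\partial}{\partial s_k}\ \text{ on }R\otimes_{\mathbb C} A,\qquad
\widetilde\nabla_i=\nabla_i+\sum_k\xi_i(f_k)\frac{\partial}{\partial s_k}\ \text{ on }B\otimes_AL .$$
We have $[\widetilde\nabla_i,g]=D_i(g)$ for $g\in R\otimes_{\mathbb C} A$, and $D_i(f_k-s_k)=0$. Thus $\widetilde\nabla_i$ commutes with $\Delta$ and acts on $T(L)$. As in Laufer's argument, the commutator formula shows that $D_i$ preserves the annihilator. So the $D_i$ are derivations of $S$, with $D_i(z_j)=\delta_{ij}$.

(d) Choose a maximal ideal of $S$. By integrality it is the kernel of a character $\chi:S\to\mathbb C$ with $\chi(s_k)=0$. By the Leibniz rule,
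$$\theta(g)=\sum_\alpha\chi\big(D_1^{\alpha_1}\cdots D_N^{\alpha_N}g\big)\frac{\tau^\alpha}{\alpha!}$$
defines an algebra homomorphism $S\to\mathbb C[[\tau_1,\dots,\tau_N]]$. The $D_i$ need not commute for this.

We have $\theta(z_j)=\chi(z_j)+\tau_j$, and the ideal $\mathfrak a=(\theta(s_1),\dots,\theta(s_c))$ is proper. Let $p_j\in\mathbb C[\zeta]$ be the monic polynomial obtained by putting $s=0$ in $P_{z_j}$. From $P_{z_j}(z_j)=0$ in $S$ we get $p_j(\chi(z_j)+\tau_j)\in\mathfrak a$. Hence $\mathfrak a$ contains a power of every $\tau_j$, and has height $N$. As it has $c<N$ generators, this contradicts Krull's height theorem. ∎

The modules in (b) are local cohomology modules of $A$. The use of differential operators on such modules is familiar from [Ly].

*End of the proof of Theorem 1.1.* By Theorem A there are global holomorphic functions $z_j$ and vector fields $\lambda_i$ with
$$z_j(x)=0,\qquad \lambda_i(z_j)(x)=\delta_{ij}\qquad(1\le i,j\le N).\tag{3}$$
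Let $R$ be the localization of $\mathcal O(X)$ at $x$. The $\lambda_i$ act on $R$ and on $C_x$ by the quotient rule. The matrix $(\lambda_i(z_j))$ is invertible over $R$, so suitable $R$-linear combinations of the $\lambda_i$ satisfy the hypotheses of Lemma 1.3. The theorem follows from (1). ∎

We now give an intrinsic statement. Let $V$ be a reduced Stein space of pure dimension $d\geq1$, $E$ a holomorphic vector bundle on $V$, $F\subset V$ a locally closed set, and $\Phi$ a paracompactifying family in $F$. Let $\mathbf H$ be one of the following:

(i) the sheaf cohomology group $H^q_\Phi(F,\mathcal O(E)|_F)$;

(ii) for $F\subset V_{\rm reg}$, the $(0,q)$-cohomology of $E$-valued Whitney forms on $F$, or of $E$-valued currents supported in $F$, with supports in $\Phi$.

**Theorem 1.4.** *If $\mathbf H$ is finite dimensional, then $\mathbf H_x=0$ at every point $x$ where $\mathcal O_{V,x}$ is a complete intersection. In particular, if $V$ is a local complete intersection, then $\mathbf H$ is zero or infinite dimensional.*

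*Proof.* By [N] there is a proper injective holomorphic map $\varphi:V\to X=\mathbb C^N$ which is an immersion on $V_{\rm reg}$. After adding components, it is also an embedding near $x$. Then $\mathcal S=\varphi_*\mathcal O(E)$ is coherent, and is of complete intersection type at $\varphi(x)$, with $c=N-d$. By Theorem 1.1 it suffices to identify $\mathbf H$, as an $\mathcal O(X)$-module, with some $H^q_\Phi(\mathcal C;\mathcal S)$. In case (i) we take $\mathcal C=\mathcal O_X|_F$.

In case (ii), near each point of $F$, the image of $V$ is a submanifold $\{w_1=\dots=w_c=0\}$. By Borel's theorem, Whitney functions of $X$ on $F$ are formal power series in $w,\bar w$ whose coefficients are Whitney functions of $V$ on $F$. The $w_k$ form a regular sequence on these series, and the formal Poincaré lemma eliminates $\bar w$ and $d\bar w$. Hence restriction is a quasi-isomorphism
$$\mathfrak W^{0,*}_{F,X}\otimes^L\mathcal S\to\mathfrak W^{0,*}_{F,V}(E).$$

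A germ of a distribution of $X$ supported in $F$ is uniquely a finite sum $\sum u_{\alpha\beta}\otimes\partial_w^\alpha\partial_{\bar w}^\beta\delta(w)$, where the $u_{\alpha\beta}$ are distributions of $V$ supported in $F$. On these sums the $w_k$ act as derivations in the symbols $\partial_w$, and $\bar\partial_w$ acts as the Koszul differential in the symbols $\partial_{\bar w}$. Taking cohomology for both leaves only the terms $u\otimes\delta(w)\,d\bar w_1\wedge\dots\wedge d\bar w_c$. So the direct image of currents gives the first of the quasi-isomorphisms
$$\mathcal D'^{\,0,*}_{F,V}(E)\simeq R\mathcal Hom_{\mathcal O_X}\big(\Omega_V^d(E^*),\mathcal D'^{\,N,*}_{F,X}\big)[c]\simeq\mathcal D'^{\,0,*}_{F,X}\otimes^L\mathcal S .$$
The second follows from the adjunction formula $R\mathcal Hom(\Omega^d_V(E^*),\Omega_X^N)[c]\simeq\mathcal S$ along $V_{\rm reg}$. ∎

## §2 Obstructions to non-generic embeddings of $CR$ manifolds

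Let $M$ be a smooth $CR$ manifold of $CR$ dimension $n$ and $CR$ codimension $k$, with $n+k\ge1$, and let $\Psi$ be a paracompactifying family in $M$. We write $H^{p,q}_\Psi(M)$ and $H^{p,q}_\Psi(M,\mathcal D')$ for the $\bar\partial_M$-cohomology of smooth forms and of currents with supports in $\Psi$.

We use the following consequence of the formal Cauchy–Kowalewski theorem (see [BHN, §2] and the references there). If $M$ is a generic submanifold of a complex manifold, restriction and direct image induce isomorphisms
$$H^q\big(\Gamma_\Psi\mathfrak W_M^{p,*}\big)\simeq H^{p,q}_\Psi(M),\qquad H^{p,q}_\Psi(M,\mathcal D')\simeq H^{q+k}\big(\Gamma_\Psi\mathcal D_M'^{\,p,*}\big).\tag{4}$$

**Theorem 2.1.** *Let $p=0$ or $p=n+k$. If one of the groups $H^{p,q}_\Psi(M)$, $H^{p,q}_\Psi(M,\mathcal D')$ has finite positive dimension, then $M$ has no generic $CR$ embedding into the regular part of a Stein local complete intersection.*

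*Proof.* Such a space $V$ is locally equidimensional, so we may assume that it has pure dimension $n+k$. Its dualizing sheaf is a line bundle, equal to $\Omega^{n+k}$ on $V_{\rm reg}$. Apply (4) and Theorem 1.4, taking for $E$ this bundle or the trivial one. ∎

Next consider a $CR$ immersion of $M$ into a complex manifold $X$ of dimension $n+k+1$. Its image need not lie in a complex hypersurface, even locally. The $(1,0)$-covectors of $X$ that vanish on $TM$ form a $CR$ line bundle $\nu$ on $M$. If $\omega_M=\Lambda^{n+k,0}M$ is the canonical bundle, then $\nu\otimes\omega_M\simeq\omega_X|_M$. We call a $CR$ line bundle *trivial* if it has a nowhere vanishing $CR$ section.

**Theorem 2.2.** *Assume that $M$ has a $CR$ immersion, with $\nu$ trivial, into a Stein manifold $X$ of dimension $N=n+k+1$. Then every $H^{0,q}_\Psi(M)$ is zero or infinite dimensional.*

*In particular, if $\omega_M$ is trivial and $0<\dim H^{0,q}_\Psi(M)<\infty$ for some $q$ and $\Psi$, then $M$ has no $CR$ immersion into $\mathbb C^{n+k+1}$.*

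*Proof.* Let $\ell=\dim H^{0,q}_\Psi(M)$ be finite. Denote by $\mathcal W$ the complex of sheaves on $M$ of Whitney $(0,*)$-forms of $X$ along $M$. It is defined because an immersion is locally an embedding.

In suitable local coordinates $(z,w)\in\mathbb C^{n+k}\times\mathbb C$, the manifold $M$ is the graph of a $CR$ function over a generic $M'\subset\mathbb C^{n+k}$. By (4), $CR$ functions on $M'$ extend to $\bar\partial$-closed Whitney functions. Thus $M=\{z\in M',\ f=0\}$, where $f=w-g(z)$ and $\bar\partial f=0$ in $\mathcal W$. The coordinates $(z,f)$ give
$$\mathcal W\simeq\mathfrak W^{0,*}_{M'}[[f,\bar f]]\otimes\Lambda(d\bar f).$$
So $f$ is not a zero divisor. By the formal Poincaré lemma and (4), restriction from $\mathcal W/f\mathcal W$ to the $\bar\partial_M$-complex is a quasi-isomorphism. In particular, a $\bar\partial$-closed Whitney function vanishing on $M$ is $f$ times a $\bar\partial$-closed Whitney function.

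Let $\vartheta$ be a nowhere vanishing $CR$ section of $\nu$. Multiplying by $\bar\partial$-closed units, we obtain local equations $f_\mu$ with $\partial f_\mu=\vartheta$ on $M$. On overlaps, $f_\mu/f_\kappa$ is $\bar\partial$-closed and equals $1$ on $M$. Hence $f_\mu\equiv f_\kappa$ modulo $f_\kappa^2$. Using a partition of unity, put $t=\sum\chi_\mu f_\mu$. Locally $t=f_\kappa+f_\kappa^2v_\kappa$, so that
$$\bar\partial t=t^2\eta$$
for a global Whitney $(0,1)$-form $\eta$.

Let $C=\Gamma_\Psi(M,\mathcal W)$. All the sheaves involved are $\Psi$-soft, so $K=C/tC$ computes $H^{0,*}_\Psi(M)$. In $C[t^{-1}]$ we have
$$\bar\partial(t^mu)=t^m(\bar\partial u+m\,t\,\eta\wedge u),\qquad m\in\mathbb Z.\tag{5}$$
For integers $a\le b$, put $C_{a,b}=t^aC/t^bC$. By (5), this complex is filtered by $b-a$ copies of $K$. Hence
$$\dim H^q(C_{a,b})\le\ell(b-a).$$
We first apply the counting argument behind Bernstein's inequality [Be].

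**Lemma 2.3.** *For every $j\geq1$ and all sufficiently large $e$, the natural maps*
$$H^q(C_{0,j+e})\to H^q(C_{0,j}),\qquad H^q(C_{-j,0})\to H^q(C_{-j-e,0})$$
*are zero.*

*Proof.* Let $\mathbf E$ be either $\varinjlim_j H^q(C_{0,j})^*$ or $\varinjlim_j H^q(C_{-j,0})$. The terms are finite dimensional, so it suffices to show that $\mathbf E=0$.

The image $\mathbf E_j$ of the $j$-th term is an $\mathcal O(X)$-submodule of dimension at most $\ell j$. A holomorphic vector field $\lambda$ gives chain maps $C_{0,j+1}\to C_{0,j}$ and $C_{-j,0}\to C_{-j-1,0}$. It therefore acts on $\mathbf E$, in the first case by minus the transpose. This action satisfies the Leibniz rule and maps $\mathbf E_j$ into $\mathbf E_{j+1}$.

If some $\mathbf E_j$ is nonzero, it contains a $u\ne0$ with $gu=g(x)u$ for some $x\in X$ and all $g\in\mathcal O(X)$. Choose $z_i,\lambda_i$ as in (3), and write $\lambda^\alpha=\lambda_1^{\alpha_1}\cdots\lambda_N^{\alpha_N}$. Commuting $z^\beta$ past $\lambda^\alpha$ gives
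$$z^\beta\lambda^\alpha u=(-1)^{|\alpha|}\alpha!\,\delta_{\alpha\beta}\,u\qquad\text{for }|\beta|\ge|\alpha| .$$
So the $\lambda^\alpha u$ are linearly independent, and $\binom{h+N}{N}\le\ell(j+h)$ for all $h$. This is impossible, since $N\ge2$. ∎

*End of the proof of Theorem 2.2.* A graded linear splitting of $C\to K$ identifies $C_{a,b}$ with $\bigoplus_{a\le m<b}t^mK$. Write $K=H\oplus I\oplus J$ as in §1 and apply Lemma 1.2. We obtain complexes
$$G_{a,b}=\bigoplus_{a\le m<b}t^mH,\qquad\dim G^q_{a,b}=\ell(b-a),$$
and quasi-isomorphisms $C_{a,b}\to G_{a,b}$ that commute with the natural inclusions and projections. By (5) and (2), with $\Delta_{IJ}^{-1}$ expanded as a geometric series, the differential has the form
$$t^mu\mapsto\sum_{i\ge1}t^{m+i}\delta_i(m)u ,$$
where each $\delta_i$ is a polynomial in $m$, independent of $a$ and $b$.

Let $\rho_-(a,b)$ and $\rho_+(a,b)$ be the ranks of the differentials entering and leaving $G^q_{a,b}$. Their sum is at most $\ell(b-a)$. Let $\rho$ denote either of them. For $b-a\ge2$ we have
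$$\rho(a,b)+\rho(a+1,b-1)\ge\rho(a,b-1)+\rho(a+1,b).\tag{6}$$
Indeed, this is Frobenius' inequality $\operatorname{rk}Q+\operatorname{rk}PQR\ge\operatorname{rk}PQ+\operatorname{rk}QR$, where $Q$ is the differential, $R$ the inclusion of $G_{a+1,b}$, and $P$ the projection onto $G_{a,b-1}$.

Put $\bar\rho(j)=\max_a\rho(a,a+j)$. Minors are polynomials in $a$, so the maximum is attained for all but finitely many $a$. By (6), $\bar\rho$ is convex. It is integer valued and bounded by $\ell j$, and $\bar\rho(0)=\bar\rho(1)=0$. Hence $\bar\rho(j)=rj-\gamma$ for all $j$ from some $j_0\geq 1$ on, with $r\geq0$. Convexity gives $r-\gamma\le\bar\rho(1)=0$.

Choose $m_0$ so that $\rho(a,b)=\bar\rho(b-a)$ whenever $b-a\in\{j_0,j_0+1\}$ and either $a\ge m_0$ or $b\le-m_0$. By (6) and induction on $b-a$, this equality extends to all $b-a\ge j_0$ in the same two ranges. Taking $j_0$ and $m_0$ large enough for both signs, we get
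$$\rho_\pm(a,b)\le r_\pm(b-a)-\gamma_\pm\quad\text{for }b-a\ge j_0,\qquad\gamma_\pm\ge r_\pm\ge0,\tag{7}$$
with equality in the first formula if $a\ge m_0$ or $b\le-m_0$. In particular, $r_++r_-\le\ell$.

Fix $j\ge\max(j_0,m_0)$, and then $e\geq j_0$ as in Lemma 2.3. The $q$-cocycles of $G_{0,j+e}$ project to coboundaries of $G_{0,j}$, and the kernel of this projection consists of the $q$-cocycles of $G_{j,j+e}$. Counting dimensions and using (7), we find
$$\ell j\le\rho_-(0,j)+\rho_+(0,j+e)-\rho_+(j,j+e)\le(r_++r_-)j-\gamma_- .$$
The $q$-cocycles of $G_{-j,0}$ are coboundaries in $G_{-j-e,0}$. They lie in the kernel of the surjection from these coboundaries onto those of $G_{-j-e,-j}$. Therefore
$$\ell j\le\rho_+(-j,0)+\rho_-(-j-e,0)-\rho_-(-j-e,-j)\le(r_++r_-)j-\gamma_+ .$$
Since $r_++r_-\le\ell$, these inequalities force $\gamma_\pm=0$. Then $r_\pm=0$ by (7), and so $\ell=0$. ∎

**Remark.** Triviality of $\omega_M$ is necessary for a generic embedding into $\mathbb C^{n+k}$, and also for a generic embedding into the regular part of a closed complex hypersurface of $\mathbb C^{n+k+1}$. We do not know whether the triviality assumption can be omitted from Theorem 2.2.

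## §3 Applications

**1.** Let $M$ be a compact smooth real hypersurface in the regular part of a Stein local complete intersection. If $M$ satisfies Kohn's condition $Y(q)$, then $H^{0,q}(M)$ is finite dimensional [FK], and so it vanishes by Theorem 2.1. For strictly pseudoconvex boundaries, this vanishing is known from Yau's computation of Kohn–Rossi cohomology [Y]. Here the Levi form may be indefinite.

**2.** The law fails on a normal Stein space of dimension $d\ge3$ with an isolated singularity that is not Cohen–Macaulay. Indeed, the groups $H^q(\mathcal O)$ of a small punctured Stein neighborhood, for $1\le q\le d-2$, are then finite dimensional and not all zero. One might expect the Cohen–Macaulay property to be sufficient. It is not.

*There are a normal Gorenstein affine variety $V$ of dimension $5$, with a single singular point, and an open set $U\subset V_{\rm reg}$ such that $0<\dim H^1(U,\mathcal O)<\infty$.*

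Let $P$ be the blow-up of $\mathbb P^2$ at ten points of a smooth cubic. The strict transform $\Gamma$ of the cubic is elliptic, and $\Gamma^2=-1$. By Grauert's contraction criterion [G], some neighborhood $U_1$ of $\Gamma$ has a proper map $\pi:U_1\to S$ onto a Stein space, whose only nontrivial fiber is $\Gamma$.

Since $P$ is rational, it has a very ample line bundle $L$ with $H^i(P,L^m)=0$ for $i>0$, $m\ge0$. Put $Z=P\times\mathbb P^2$ and $\mathcal L=L\boxtimes\mathcal O(1)$. The Künneth formula for $m\geq0$, and Kodaira vanishing for $m<0$, give
$$H^i(Z,\mathcal L^m)=0\qquad(0<i<4,\ m\in\mathbb Z).$$
Choose $a$ so that $D=\mathcal L^a\otimes\omega_Z^{-1}$ is very ample. Let $Z'\to Z$ be the double cover branched along a smooth divisor of $D^2$, and let $\mathcal L'$ be the pullback of $\mathcal L$. Then $\omega_{Z'}=\mathcal L'^{\,a}$, and by Serre duality
$$H^i(Z',\mathcal L'^{\,m})=H^i(Z,\mathcal L^m)\oplus H^i(Z,\omega_Z\otimes\mathcal L^{m-a})=0\qquad(0<i<4,\ m\in\mathbb Z).$$
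These two properties are the criterion [GW, §5.1] for the normal cone
$$V=\operatorname{Spec}\bigoplus_{m\ge0}H^0(Z',\mathcal L'^{\,m})$$
to be Gorenstein. The complement of its vertex is the complement of the zero section in $\mathcal L'^{-1}$. Let $U$ be the part lying over $U_1$.

Let $W$ be the total space of $(L^{-1})^{\oplus3}$ over $U_1$, and $W^*$ the complement of its zero section. Then $W^*$ is also the complement of the zero section of $\mathcal L^{-1}$ over $U_1\times\mathbb P^2$, so $U$ is a double cover of $W^*$. The pullback of $\mathcal L$ to $W^*$ is trivial. Hence the pullback of $D^{-1}$ agrees with that of $\omega_P\otimes L^3$, and extends to a line bundle $\mathcal G$ on $W$. By Scheja's theorem [S], removing a submanifold of codimension $3$ does not change $H^1$ of a vector bundle. Thus
$$H^1(U,\mathcal O)=H^1(W^*,\mathcal O\oplus\mathcal G)=H^1(W,\mathcal O)\oplus H^1(W,\mathcal G).$$

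Sections of $L^{\oplus3}$ are fiberwise linear functions on $W$. A basis of the sections over $P$, together with $\pi$, defines a proper map from $W$ to a Stein space $S\times\mathbb C^h$. Its only fiber of positive dimension is the curve $\Gamma$ in the zero section. The higher direct images of a coherent sheaf are therefore coherent, concentrated at one point, and zero in degrees $\geq2$. By Theorem B, every coherent sheaf on $W$ has finite dimensional $H^1$ and vanishing $H^2$. Applying the last fact to the ideal of $\Gamma$, we see that $H^1(W,\mathcal O)$ maps onto $H^1(\Gamma,\mathcal O)=\mathbb C$. This proves the claim.

So Theorems 1.4 and 2.1 both fail for Gorenstein spaces. The manifold $U$ has type $(5,0)$ and trivial canonical bundle. By Theorems 1.4 and 2.2, it is not an open subset of any Stein local complete intersection, and it has no holomorphic immersion into $\mathbb C^6$.

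**3.** The dimension in Theorem 2.2 is optimal. Let $A\subset\mathbb P^4$ be an abelian surface [HM], and let $M\subset\mathbb C^5$ be the intersection of its affine cone with the unit sphere. Then $M$ is strictly pseudoconvex of type $(2,1)$, and $\omega_M$ is trivial, being the pullback of $\omega_A$. The group $H^{0,1}(M)$ is finite dimensional by condition $Y(1)$. Fourier expansion along the circle action gives
$$H^{0,1}(M)=\bigoplus_{m\in\mathbb Z}H^1(A,\mathcal O(m))=\mathbb C^2 ,$$
although $M$ is embedded in $\mathbb C^{n+k+2}$.

**4.** Theorems 2.1 and 2.2 do not extend to all $p$. The link of an isolated hypersurface singularity in $\mathbb C^{n+2}$, $n\ge2$, is generic in that hypersurface and has trivial canonical bundle. Its groups $H^{p,q}$ with $p+q=n$ and $0<q<n$ have finite positive dimension [Y]. These are the examples used in [BHN, §3] to show that the law fails one dimension above the generic one. By Theorem 2.2, no manifold with trivial canonical bundle gives such an example with $p=0$.

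**5.** Lemma 1.3 also applies to the Čech complex of an ideal in $\mathbb C[[z_1,\dots,z_N]]$. Consequently, if $Q=\mathbb C[[z]]/(f_1,\dots,f_c)$ is a complete intersection of positive dimension, every nonzero local cohomology module $H^i_I(Q)$ has infinite length.
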